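# A Short Proof that EIP-1559 Is Near-Optimal for Patient Bidders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Babaioff and Nisan proved that, with patient bidders, EIP-1559 obtains an $e^{-\eta}$ fraction of the offline optimal welfare if it may build some extra blocks, whose number does not depend on the horizon. We give a self-contained proof of the general form of their theorem in under a page, with slightly fewer extra blocks. The proof rests on one fact: when the price is low, no valuable transaction has been waiting long. The same argument handles Ethereum's linear update rule and, up to an additive term caused by the price floor, their conjecture on a common discount rate.

## 1. The theorem

### Model

We use the model of Babaioff and Nisan [BN25]. One block is built at each time $t=1,2,\dots$. Transaction $i$ has an arrival time $t_i\ge1$, a size $q_i>0$ and a value per unit of size $v_i>0$. Finitely many transactions arrive at each time.

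A *fractional schedule* $S$ puts a fraction $x_{i,t}\ge0$ of transaction $i$ in block $t$, where $x_{i,t}=0$ for $t<t_i$ and $\sum_t x_{i,t}\le1$. Its welfare up to time $T$ is
$$SW(S,T)=\sum_{t\le T}\sum_i x_{i,t}\,q_i\,v_i .$$
Given a target block size $B$, the schedule has *slackness* $\Delta\ge0$ if, for every $k$, any $k$ consecutive blocks have total size at most $(k+\Delta)B$.

The *EIP-1559 algorithm*, ALG, has parameters $B>0$, $c>1$, $\eta>0$ and $p_1\ge p_{\min}>0$. At time $t$, transaction $i$ is *eligible* if it has arrived, is in no earlier block, and has $v_i\ge p_t$. An adversary chooses block $t$ to be any inclusion-maximal set of eligible transactions of total size at most $cB$. If this block has size $Q_t$, the next price is
$$p_{t+1}=\max\{p_{\min},\;p_t\,e^{\eta(Q_t-B)/B}\}.$$

### Statement

Fix $q_{\max}>0$ and $v_{\max}\ge e^\eta p_{\min}$, and write
$$\ell(p)=\frac1\eta\ln\frac{p}{p_{\min}},\qquad \varepsilon=c-1-\frac{q_{\max}}B,\qquad W=\frac{\ell(v_{\max})-1}{\varepsilon}.$$
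As in [BN25], we assume $\varepsilon>0$. Hence $W\ge0$.

**Theorem 1.** *Let $T\ge1$, and let $S$ be a fractional schedule with slackness $\Delta$. Suppose every transaction that $S$ uses by time $T$ satisfies $q_i\le q_{\max}$ and $e^\eta p_{\min}\le v_i\le v_{\max}$. Then for every integer*
$$\Gamma\ \ge\ \Delta+\max\{\ell(p_1),\;W+c\}$$
*we have*
$$SW(\mathrm{ALG},T+\Gamma)\ \ge\ e^{-\eta}\,SW(S,T).$$

### Previous work

The best previous result is the main theorem of Babaioff and Nisan, which they state in two forms. Theorem 1 contains both.

* **General form** [BN25, Theorem 2]. This has the same conclusion. It assumes the size and value bounds for all transactions, and it requires
$$\Gamma\ \ge\ \Delta+\max\Big\{\ell(p_1),\ \frac{\ell(v_{\max})}{\varepsilon}+c-1+\frac{c-2}{\varepsilon}\Big\}.$$
Since $c-1=\varepsilon+q_{\max}/B$, the second entry of this maximum equals $W+c+q_{\max}/(\varepsilon B)$, which exceeds ours.

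* **Basic form** [BN25, Theorem 1]. Here $c>2$, $p_1\le v_{\max}$, the benchmark is integral with blocks of size at most $B$, and $\Gamma\ge \ell(v_{\max})\max\{1,\frac1{c-2}\}+c$. Such a benchmark uses only transactions of size at most $B$. So Theorem 1 applies with $q_{\max}=B$, $\varepsilon=c-2$ and $\Delta=0$.

I know of no earlier proof other than the one in [BN25, §3]. Related welfare bounds do not imply the theorem. Angeris, Diamandis and Moallemi [ADM24] compare against the best fixed prices. Ben Eliezer and Nisan [BEN25] allow several resources, but assume an approximately optimizing block builder and obtain a ratio below $1/3$.

### What is new

The main contribution is the proof in Section 2, which uses no outside results. Section 3 explains which parts of the original argument it keeps and which it removes. Section 4 gives three by-products that are not needed for the proof.

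## 2. The proof

Rescale sizes so that $B=1$.

**Lemma 2 (a low price rules out a long wait).** *Let $q_i\le q_{\max}$ and $v_i\le v_{\max}$. If ALG has not included $i$ before block $s$, and $p_s\le e^{-\eta}v_i$, then $t_i\ge s-W$.*

*Proof.* We may assume $t_i<s$. The price falls by a factor of at most $e^\eta$ per block, so $p_{s-1}\le v_i$. Thus $i$ was eligible for block $s-1$ and was left out. By maximality, $Q_{s-1}>c-q_i\ge1+\varepsilon$, and therefore
$$p_{s-1}\le e^{-\eta\varepsilon}p_s .$$
In particular, the hypotheses hold again with $s-1$ in place of $s$. Repeating the step back to time $t_i$ gives
$$\frac{p_{\min}}{v_{\max}}\ \le\ \frac{p_{t_i}}{v_i}\ \le\ e^{-\eta\varepsilon(s-t_i)}\,e^{-\eta}.$$
Taking logarithms gives $s-t_i\le W$. ∎

*Proof of Theorem 1.* Let $N=T+\Gamma$. For $\theta>0$, define:

* $a(\theta)$, the total size that ALG schedules by time $N$ from transactions with $v_i\ge\theta$;
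* $b(\theta)$, the total size that $S$ schedules by time $T$ from transactions with $e^{-\eta}v_i\ge\theta$.

Then $\int_0^\infty a(\theta)\,d\theta=SW(\mathrm{ALG},N)$ and $\int_0^\infty b(\theta)\,d\theta=e^{-\eta}SW(S,T)$. So it suffices to prove $a(\theta)\ge b(\theta)$. Since $a$ is non-increasing and $b$ is constant on $(0,p_{\min}]$, we may assume $\theta\ge p_{\min}$.

If $p_{s+1},\dots,p_{N+1}$ all exceed $\theta$, then none of them is at the floor, and the update rule telescopes:
$$\sum_{t=s}^{N}Q_t\ =\ N+1-s+\ell(p_{N+1})-\ell(p_s).\tag{1}$$
If $p_1,\dots,p_{N+1}$ all exceed $\theta$, then everything in blocks $1,\dots,N$ counts toward $a(\theta)$. In this case (1) gives $a(\theta)\ge N-\ell(p_1)\ge T+\Delta\ge b(\theta)$.

Otherwise, let **$s$ be the last time in $\{1,\dots,N+1\}$ with $p_s\le\theta$.** Call a transaction counted in $b(\theta)$ *early* if ALG included it before block $s$, and *late* otherwise. ALG's blocks before $s$ contain the early transactions in full, and these count toward $a(\theta)$. It remains to show that blocks $s,\dots,N$ cover the late transactions, if there are any.

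* *The late transactions contribute at most $T+1-s+W+\Delta$ to $b(\theta)$.* Each of them has $p_s\le\theta\le e^{-\eta}v_i$, so by Lemma 2 it arrived no earlier than $s-W$. Hence $S$ had at most $T+1-s+W$ consecutive blocks in which to schedule them.

* *Blocks $s,\dots,N$ contribute at least $N+1-s-c$ to $a(\theta)$.* Since $p_{N+1}\ge p_s$, their total size is at least $N+1-s$ by (1). Block $s$ has size at most $c$, and all the others have price above $\theta$.

The second quantity is at least the first, because $N-T=\Gamma\ge\Delta+W+c$. ∎

## 3. Comparison with the original proof

Three ingredients come from [BN25]: integration over value thresholds, telescoping of the log-price, and the observation that a block which turns away an eligible transaction must exceed the target.

The work in their proof lies in the threshold inequality [BN25, §3.3]. For each threshold, they proceed as follows.

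1. They take the last time $\alpha$ at which both the price and the block size were small.
2. They show that the price then climbs to within a factor $e^{-\eta}$ of the threshold, at a time $\beta$ that must be shown to lie within the horizon.
3. They prove an invariant that keeps the price at or above that level after $\beta$.
4. They telescope from $\beta$. A further lemma bounds the duration of the climb together with the overshoot of $p_\beta$. It treats the cases $\beta=\alpha+1=1$, $\beta=\alpha+1>1$ and $\beta>\alpha+1$ separately.

Our proof cuts time once, at a point defined by the price alone. After $s$ the price is high by definition, so no invariant is needed. The telescoping starts at a price no higher than the final one, so there is no overshoot of the price to estimate. Everything before $s$ is handled by Lemma 2, which follows one transaction backward in time and involves no threshold, horizon or benchmark. The times $\alpha$ and $\beta$ and the three-case lemma are no longer needed.

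## 4. By-products

We keep the normalization $B=1$.

### 4.1 The linear update rule

The analysis in [BN25] is for the exponential rule. Up to rounding, Ethereum uses
$$p_{t+1}=\max\{p_{\min},\ p_t(1+\eta(Q_t-1))\},\qquad 0<\eta<1 .$$

**Corollary 3.** *Theorem 1 holds for this rule if $e^{-\eta}$ is replaced by $1-\eta$, the bound $e^\eta p_{\min}$ by $p_{\min}/(1-\eta)$, and $W$ by*
$$\frac{\ln\big((1-\eta)v_{\max}/p_{\min}\big)}{\ln(1+\eta\varepsilon)}.$$

*Proof.* We now have $p_{t+1}\ge(1-\eta)p_t$ always, and $p_{t+1}\ge(1+\eta\varepsilon)p_t$ when $Q_t\ge1+\varepsilon$. The last display in the proof of Lemma 2 becomes
$$p_{\min}/v_{\max}\le(1+\eta\varepsilon)^{-(s-t_i)}(1-\eta),$$
which gives the new $W$. Since $\ln(1+x)\le x$, relation (1) holds with "$\ge$". That is the only direction the proof uses. ∎

### 4.2 The factor $e^{-\eta}$ is optimal

Return to the exponential rule. Let $c>2$, $m=\lfloor c\rfloor$, $p_1\ge e^\eta p_{\min}$ and $p_1<v<e^\eta p_1$. At time 1, let $T$ transactions of value $v$ and $m(T+\Gamma)$ transactions of value $p_1$ arrive, all of size 1.

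Whenever the price is $p_1$, the adversary includes $m$ transactions of value $p_1$, which form a maximal set. The next $m-1$ blocks have prices $e^{(m-1)\eta}p_1,\dots,e^\eta p_1$. These exceed $v$, so the blocks are empty and the price returns to $p_1$.

Thus ALG earns at most $(T+\Gamma+m)p_1$, while a schedule with blocks of size 1 earns $Tv$. Let $T\to\infty$ and then $v\to e^\eta p_1$. This shows that no factor above $e^{-\eta}$ is possible in Theorem 1, even if any $\Gamma=o(T)$ is allowed.

### 4.3 A common discount rate

Suppose the per-unit value of transaction $i$ at time $t\ge t_i$ is $v_i\gamma^{t-t_i}$, and that both eligibility and welfare use this current value. Babaioff and Nisan conjecture that the loss of EIP-1559 then approaches that of the patient case as $\gamma\to1$ [BN25, §5.1]. Our argument proves this up to a term for the blocks after which the price is at the floor.

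**Theorem 4.** *Let $\gamma=e^{-\eta r}$ with $0\le r<1$, and let $S$ and $T$ be as in Theorem 1. For every integer $\Gamma\ge\Delta+\max\{\ell(p_1),\,W+c/(1-r)\}$, the discounted welfare satisfies*
$$SW(\mathrm{ALG},T+\Gamma)\ \ge\ (1-r)\,\gamma^{\Gamma}e^{-\eta}\,SW(S,T)\ -\ F\,p_{\min}/\gamma,$$
*where $F$ is the number of blocks $t\le T+\Gamma$ with $p_{t+1}=p_{\min}$.*

*Proof.* Define scaled values $\tilde v_i=v_i\gamma^{-t_i}$ and scaled prices $\tilde p_t=p_t\gamma^{-t}$. The price test for eligibility becomes $\tilde v_i\ge\tilde p_t$. We have $\tilde p_{t+1}\ge\tilde p_t e^{\eta(Q_t-1)}$ and $\tilde p_{t_i}/\tilde v_i=p_{t_i}/v_i$. So the proof of Lemma 2 applies unchanged to the scaled quantities.

Let $f_t=1$ if $p_{t+1}=p_{\min}$, and $f_t=0$ otherwise. For the accounting only, add to ALG's block $t$ a dummy of size $f_t$ and scaled per-unit value $\tilde p_{t+1}$. For both values of $f_t$,
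$$Q_t+f_t\ \ge\ 1+\ell(p_{t+1})-\ell(p_t)\ =\ 1-r+\ell(\tilde p_{t+1})-\ell(\tilde p_t).\tag{2}$$

Fix $\tau\in\{1,\dots,T\}$ and $\theta>0$. Define $a(\theta)$ and $b(\theta)$ as in Section 2, using scaled values, the horizons $N=\tau+\Gamma$ and $\tau$, and counting the dummies in $a$. If $\tilde p_1,\dots,\tilde p_{N+1}$ all exceed $\theta$, summing (2) gives $a(\theta)\ge N-\ell(p_1)\ge b(\theta)$.

Otherwise, let $s\le N+1$ be the last time with $\tilde p_s\le\theta$. As before, the blocks before $s$ cover the early transactions. The late ones, if any, contribute at most $\tau+1-s+W+\Delta$ to $b(\theta)$. Everything in blocks $s,\dots,N$ has scaled per-unit value above $\theta$, except possibly the real transactions of block $s$. By (2), these blocks contribute to $a(\theta)$ at least
$$(1-r)(N+1-s)-c\ \ge\ (1-r)(\tau+1-s+W+\Delta).$$
In both cases, $a(\theta)\ge(1-r)\,b(\theta)$.

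Let $X_t$ be the total scaled value of ALG's block $t$, including its dummy, and let $Y_t$ be that of block $t$ of $S$. Integrating over $\theta$ gives
$$\sum_{t\le\tau+\Gamma}X_t\ \ge\ (1-r)e^{-\eta}\sum_{t\le\tau}Y_t\qquad(1\le\tau\le T).$$
Multiply by $\gamma^\tau-\gamma^{\tau+1}$ for $\tau<T$ and by $\gamma^T$ for $\tau=T$, and sum over $\tau$. The right side becomes
$$(1-r)e^{-\eta}\sum_{t\le T}\gamma^tY_t=(1-r)e^{-\eta}SW(S,T).$$
On the left, $X_t$ has coefficient $\gamma^{\max\{1,t-\Gamma\}}\le\gamma^{t-\Gamma}$. So the left side is at most
$$\gamma^{-\Gamma}\sum_{t\le T+\Gamma}\gamma^tX_t=\gamma^{-\Gamma}\big(SW(\mathrm{ALG},T+\Gamma)+Fp_{\min}/\gamma\big).$$
Rearranging proves the theorem. ∎

The additive term cannot be dropped. Let $c>2$, $r>0$ and $p_1=p_{\min}$, and let $T$ transactions of size 1 and value $v=e^\eta p_{\min}$ arrive at time 1. They can be eligible only while $\gamma^{t-1}\ge e^{-\eta}$. So ALG earns at most
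$$\frac{cv(1-\gamma e^{-\eta})}{1-\gamma}\le \frac{2c\eta\, v}{1-\gamma}.$$
Scheduling one transaction per block earns $v(1-\gamma^T)/(1-\gamma)$. As $T\to\infty$ the ratio is at most $2c\eta$, whereas the multiplicative factor in Theorem 4 is close to 1 for small $\eta$ and $r$ and the least admissible $\Gamma$.
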